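\documentclass{amsart}
\usepackage{amsfonts, amssymb}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathcal C}

\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newcommand{\Z}{\ensuremath{\mathbb Z}}

\begin{document}
\title[Dense sets with prescribed representation functions]{Dense sets with prescribed representation functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\A\subseteq\Z$ and $h\ge2$, let $r_{\A,h}(n)$ count the ways of writing $n$ as an unordered sum of $h$ elements of $\A$. Cilleruelo and Nathanson showed that every function $f$ with $\liminf_{|n|\to\infty}f(n)\ge g$ equals $r_{\A,h}$ for a set $\A$ that is nearly as dense as a given $B_h[g]$ sequence.

We give a short proof of their theorem. It rests on a general criterion: a $B_h[g]$ sequence whose representation function is at most $f$ extends to a set whose representation function is exactly $f$, provided that its signed sums of at most $2h$ terms form a set of density zero.
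\end{abstract}

\maketitle

\section{Introduction}

Fix integers $h\ge2$ and $g\ge1$. For $\A\subseteq\Z$ and $j\ge0$, we write $r_{\A,j}(n)$ for the number of multisets of $j$ elements of $\A$ with sum $n$. This function takes values in $\mathbf N=\{0,1,2,\dots\}\cup\{\infty\}$, and $r_{\A,0}$ is the indicator function of $\{0\}$. We put $\A(x)=|\{a\in\A:|a|\le x\}|$, and say that $\A$ has \emph{density zero} if $\A(x)=o(x)$. A \emph{$B_h[g]$ sequence} is a set $\B$ of nonnegative integers with $r_{\B,h}\le g$.

\smallskip

Nathanson \cite{Nath} showed that every $f:\Z\to\mathbf N$ with finitely many zeros is of the form $r_{\A,h}$. Cilleruelo and Nathanson \cite[Theorem 1]{CN} showed that $\A$ can be made nearly as dense as any $B_h[g]$ sequence, if $f$ is eventually at least $g$. We prove their theorem in the following form.

\begin{Th}\label{main}
Suppose that $f:\Z\to\mathbf N$ satisfies $\liminf_{|n|\to\infty}f(n)\ge g$, that $\B$ is a $B_h[g]$ sequence, and that $\epsilon(x)\to0$ as $x\to\infty$. Then there is a set $\A\subseteq\Z$ with
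\[
r_{\A,h}(n)=f(n)\quad\text{for all }n\in\Z
\]
and
\[
\A(x)\ge\B(x\epsilon(x))\quad\text{for all large }x.
\]
\end{Th}

In \cite{CN} the function $\epsilon$ is decreasing, and the last inequality is stated up to a constant factor. The theorem is applied there to the sequences of Ruzsa \cite{Ruzsa} and of Vu \cite{Vu}. These give $\A(x)\ge x^{\sqrt2-1+o(1)}$ when $h=2$ and $g=1$, and $\A(x)\gg x^{1/h-\delta}$ when $g$ is large in terms of $h$ and $\delta>0$. Analogous results for differences are in \cite{CN2} and \cite{MW}.

\smallskip

Our proof goes through one qualitative property.

\begin{defn}
For $X\subseteq\Z$, let
\[
S(X)=\{\pm x_1\pm\cdots\pm x_j:\ 0\le j\le 2h,\ x_1,\dots,x_j\in X\}.
\]
We call $X$ \emph{thin} if $S(X)$ has density zero.
\end{defn}

\begin{Th}\label{ext}
Suppose that $f:\Z\to\mathbf N$ satisfies $\liminf_{|n|\to\infty}f(n)\ge g$. Then every thin $B_h[g]$ sequence $\C$ with $r_{\C,h}\le f$ is contained in a set $\A\subseteq\Z$ with $r_{\A,h}=f$.
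\end{Th}

The word ``thin'' cannot be deleted. Take $h=2$, $g=1$ and $f=1$, and let $\C$ be a set of positive integers in which every nonzero integer occurs exactly once as a difference (see \cite{CN2}). Then $r_{\C,2}\le1$. For $u\notin\C$ and $c\in\C$ we can write $u-c=c'-c''$ with $c',c''\in\C$, so $u+c''=c+c'$ and $u$ cannot be adjoined.

\smallskip

The closest earlier argument is the one in \cite{CN}, which is the only other proof of Theorem~\ref{main} that we know. We owe to it the plan of spreading out the digits of the elements of $\B$ and then supplying the missing representations one at a time. The map in \S2 is a variant of its Inserting Zeros Transformation, written in a mixed base; such bases are a familiar way of avoiding carries, as in \cite{Cil}. The pair $\{u,z-(h-1)u\}$ that supplies a representation of $z$, and the need to control sums of fewer than $h$ terms, go back to \cite{Nath}. An earlier extension theorem, for $g=1$ and under an extra hypothesis of Sidon type, is due to \L uczak and Schoen \cite{LS}, as described in \cite{CN}. Density zero also appears in \cite{Nath2}, as a hypothesis on the zeros of $f$.

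What we add is the use of thinness, which makes the two halves of the plan independent. In \cite{CN} all the pairs are fixed in advance and fitted into the inserted blocks of zeros. Their sizes, the sizes of the targets $z$ and the length of the blocks must be balanced against one another. Estimates for distances to multiples of a sequence of moduli then give three lemmas: different kinds of sums do not collide, unwanted sums are not small, and sums of lower order have few representations. Here no such balancing is needed. Thinness survives the addition of finitely many arbitrary integers, so at each step every $u$ outside a set of density zero will do, and all three facts can be read off from the single inequality \eqref{split}. The proof is self-contained.

\section{The Change of Base Transformation}

We make $\B$ thin by reading the digits of its elements in a larger base.

\begin{prop}\label{thin}
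If $\B$ is a $B_h[g]$ sequence and $\epsilon(x)\to0$, then there is a thin $B_h[g]$ sequence $\B'$ with $\B'(x)\ge\B(x\epsilon(x))$ for all large $x$.
\end{prop}

\begin{proof}
Put $c_k=(h+k)!/h!$. Choose integers $1=m_0<m_1<\cdots$, each dividing the next, such that $\epsilon(x)\le1/c_k$ whenever $k\ge1$ and $x\ge m_k$. Expand each integer $b\ge0$ in the mixed base $(m_k)$, and define $T(b)$ by using the same digits in the mixed base $(c_km_k)$:
\[
b=\sum_{k\ge0}d_km_k,\qquad T(b)=\sum_{k\ge0}d_kc_km_k,\qquad 0\le d_k<\frac{m_{k+1}}{m_k}.
\]
Let $\B'=T(\B)$.

Each radix of the new base is more than $h$ times the old one. Hence $T$ is injective, and there are no carries in the sum $T(b_1)+\cdots+T(b_h)$. This sum therefore determines the total of the $k$th digits of $b_1,\dots,b_h$ for every $k$, and so it determines $b_1+\cdots+b_h$. Thus $\B'$ is a $B_h[g]$ sequence.

Let $k\ge1$. Modulo $c_km_k$, the integer $T(b)$ is congruent to $\sum_{i<k}d_ic_im_i$, which lies in $[0,c_{k-1}m_k)$. So $S(\B')$ meets at most $4hc_{k-1}m_k$ of the $c_km_k$ residue classes, a proportion $4h/(h+k)$. As $k$ is arbitrary, $\B'$ is thin.

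Finally, let $m_k\le x<m_{k+1}$ with $k\ge1$. If $b\le x\epsilon(x)$, then $b\le x/c_k<m_{k+1}$, and so $T(b)\le c_kb\le x$. Hence $\B'(x)\ge\B(x\epsilon(x))$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{ext}}

\subsection{Two auxiliary integers}
If $X$ is thin and $F$ is finite, then $X\cup F$ is thin, because $S(X\cup F)\subseteq S(X)+S(F)$ is covered by finitely many translates of $S(X)$.

Let $f$ be as in the theorems, so that $E=\{n\in\Z:f(n)<g\}$ is finite. Call $\A\subseteq\Z$ \emph{admissible} if it is thin, $r_{\A,h}\le f$, and $r_{\A,j}\le g$ for $0\le j<h$.

\begin{lemma}\label{step}
If $\A$ is admissible and $r_{\A,h}(z)<f(z)$, then there is an admissible set $\A'\supseteq\A$ with $r_{\A',h}(z)>r_{\A,h}(z)$.
\end{lemma}

\begin{proof}
The set $X=\A\cup E\cup\{z\}$ is thin, so $\{u\in\Z:\lambda u\in S(X)\}$ has density zero for each integer $\lambda\ne0$. Hence there is an integer $u$ such that
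\begin{equation}\label{generic}
\lambda u\notin S(X)\qquad\text{for }0<|\lambda|\le h^2.
\end{equation}
Put $v=z-(h-1)u$ and $\A'=\A\cup\{u,v\}$. Then $\A'$ is thin. Since $u\notin\A$ by \eqref{generic}, the representation $z=(h-1)u+v$ is new.

It remains to bound $r_{\A',j}(n)$ for $0\le j\le h$ and $n\in\Z$. Sorting representations by the number of copies of $u$ and of $v$ that they use, we get
\begin{equation}\label{split}
r_{\A',j}(n)\le\sum_{\substack{s,t\ge0\\ s+t\le j}}r_{\A,j-s-t}(n-su-tv).
\end{equation}
We may assume that some term is nonzero. If the term $(s,t)$ is nonzero, then $n-\lambda u$ is a sum of at most $h$ elements of $\A\cup\{z\}$, where
\[
\lambda=(s+t)-ht\in[h-h^2,h].
\]
Subtracting two such sums and using \eqref{generic}, we see that all nonzero terms have the same $\lambda$.

\begin{itemize}
\item Suppose that $\lambda=0$. Then $(s,t)$ is $(0,0)$ or $(h-1,1)$. The right side of \eqref{split} is $r_{\A,j}(n)$, except when $j=h$ and $n=z$, where it is $r_{\A,h}(z)+1\le f(z)$.

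\item Suppose that $\lambda\ne0$. Then $1\le s+t\le h$ and $s+t\equiv\lambda\pmod h$, so $\lambda$ determines $s+t$, and hence $s$ and $t$. Only one term is nonzero, and it is at most $g$ because $j-s-t<h$. Moreover $n\notin E$, since otherwise $\lambda u=n-(n-\lambda u)\in S(X)$. Thus $r_{\A',j}(n)\le g\le f(n)$.
\end{itemize}
In both cases the required bound holds, so $\A'$ is admissible.
\end{proof}

\subsection{The recursion}
We prove Theorem~\ref{ext}. The set $\A_0=\C$ is admissible. This is clear if it is empty; otherwise any $c\in\C$ gives $r_{\C,j}(n)\le r_{\C,h}(n+(h-j)c)\le g$ for $j<h$.

Let $z_1,z_2,\dots$ be any sequence of integers in which every integer occurs infinitely often. If $r_{\A_{k-1},h}(z_k)<f(z_k)$, obtain $\A_k$ by applying Lemma~\ref{step} to $\A_{k-1}$ and $z_k$. Otherwise let $\A_k=\A_{k-1}$. The union $\A$ of this increasing chain satisfies
\[
r_{\A,h}(n)=\sup_k r_{\A_k,h}(n)\le f(n)\qquad\text{for all }n\in\Z.
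\]
If the inequality were strict for some $n$, then $r_{\A,h}(n)$ would be finite, and yet $n$ would gain a representation at each of the infinitely many steps with $z_k=n$. Hence $r_{\A,h}=f$. \qed

\subsection{The counting function of $\A$}
We prove Theorem~\ref{main}. Take $\B'$ from Proposition~\ref{thin}, and let $\C$ consist of those elements of $\B'$ that exceed every element of $E$. Then $\C$ is a thin $B_h[g]$ sequence and $r_{\C,h}$ vanishes on $E$, so $r_{\C,h}\le f$. Theorem~\ref{ext} gives a set $\A\supseteq\C$ with $r_{\A,h}=f$.

The set $\A$ is not thin, because $S(\A)\supseteq\Z\setminus E$. So $\A\setminus\C$ is infinite, while $\B'\setminus\C$ is finite. For all large $x$ we therefore have $\A(x)\ge\B'(x)\ge\B(x\epsilon(x))$. \qed

\end{document}
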